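\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\me}{\mathrm{e}}
\DeclareMathOperator{\diag}{diag}

\title{Switching and Multiple Time-Scales in a Gene Regulatory Network:\\ A Short Proof without Blow-Up}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jelbart, Kristiansen and Szmolyan studied a 4-dimensional gene regulatory network (GRN) with time-scale ratio $\eps$ and Hill exponent $1/\sigma$. They showed that it reduces to a planar system, uniformly in $\sigma$, when $\eps/\sigma$ is small. They also located the Hopf bifurcations of the planar system, and showed that the quasi-steady state approximation fails when $\eps/\sigma$ is fixed. Their reduction uses one spherical and four cylindrical blow-ups, covered by 13 charts. We prove all three statements without blow-up. If the values of the two Hill functions are appended as state variables, the network becomes a single slow-fast system in standard form which is regular at $\sigma=0$, so that the classical Fenichel theorem applies on a compact set. The Hopf bifurcations are read off exactly from a quartic polynomial, and the negative statement follows by tracking one orbit for one unit of time. The reduction argument applies to any number of genes.
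\end{abstract}

\section{Introduction}

A gene which is regulated through a steep sigmoid behaves almost like a switch, and its mRNA often relaxes much faster than its protein. Models of gene regulatory networks (GRNs) therefore tend to contain two unrelated small parameters. The corresponding simplifications interfere with each other, because the slow manifold theory which removes the mRNA variables needs a smooth vector field, and smoothness is lost in the switching limit. Jelbart, Kristiansen and Szmolyan \cite{JKS} determined, for a network of two genes, when the mRNA variables can nevertheless be removed. This article gives a short proof of their theorem.

\subsection{Time-scale separation and steep switching in GRNs}

The \textit{quasi-steady state reduction (QSSR)} replaces each mRNA concentration by its equilibrium value for the current protein concentrations. For sigmoids of fixed steepness it was justified by Edwards et al.~\cite{Edwards} using Fenichel theory \cite{Fenichel,Jones}. The steep limit of protein-only models was analysed by Plahte and Kj{\o}glum \cite{Plahte}. It is also known that the QSSR can suppress oscillations: the activator-inhibitor network of Widder, Schicho and Schuster \cite{Widder} has a Hopf bifurcation, whereas its QSSR has none \cite{Polynikis}. The joint limit in this network is the subject of \cite{JKS}. We are not aware of another proof of the main theorem of that paper.

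\subsection{The model}

For $\sigma>0$, define the Hill function
\[
h(x)=h(x,\sigma):=\frac{x^{1/\sigma}}{1+x^{1/\sigma}}\quad (x>0),\qquad h(x):=0\quad (x\le 0).
\]
The mRNA concentrations $r=(r_a,r_b)$ and protein concentrations $p=(p_a,p_b)$ satisfy
\begin{equation}\label{eq:main}
\begin{aligned}
r_a'&=h(p_b)-r_a, &\qquad p_a'&=\eps(\xi_a r_a-p_a),\\
r_b'&=1-h(p_a)-\gamma r_b, & p_b'&=\eps\delta(\xi_b r_b-p_b).
\end{aligned}
\end{equation}
We write $\xi=(\xi_a,\xi_b)$, $\nu=(\gamma,\delta,\xi)\in(0,\infty)^4$ and $h(p)=(h(p_a),h(p_b))$. In vector form,
\begin{equation}\label{eq:vector}
r'=F(h(p))-\Gamma r,\qquad p'=\eps(Br-\Delta p),
\end{equation}
where $F(z)=(z_b,1-z_a)$, $\Gamma=\diag(1,\gamma)$, $B=\diag(\xi_a,\delta\xi_b)$ and $\Delta=\diag(1,\delta)$. The QSSR manifold $\mathcal M(\sigma)$ is the graph of
\[
R_0(p):=\Gamma^{-1}F(h(p)).
\]

A graph $\{r=R(p):p\in K\}$ is \textit{locally invariant} if solutions can enter or leave it only over the boundary of $K$. Its $C^0$ distance to $\mathcal M(\sigma)$ is $\sup_K|R-R_0|$. By a \textit{Hopf bifurcation} we mean that a simple pair of non-real eigenvalues of an equilibrium crosses the imaginary axis with non-zero speed as $\xi$ moves along a curve. As in \cite{JKS}, no claim about Lyapunov coefficients is included.

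\subsection{Main results}

The following is \cite[Thm.~1.2]{JKS}. Its second assertion is stated so as to include the more precise version in \cite[Prop.~2.4]{JKS}.

\begin{thm}\label{thm:main}
Put $\eps=\mu\sigma$ in system \eqref{eq:main}. Let $k\ge1$ be an integer, let $0<\sigma_0<1/(k+3)$, and let $K\subset[0,\infty)^2$ and $\Lambda\subset(0,\infty)^4$ be compact.
\begin{enumerate}
\item\label{existence} There are constants $\mu_0,C,\kappa>0$ such that, for all $\sigma\in(0,\sigma_0)$, $\mu\in[0,\mu_0)$ and $\nu\in\Lambda$, the system has a locally invariant manifold $\mathcal M_\mu(\sigma)=\{r=R(p;\sigma,\nu,\mu):p\in K\}$ with the following properties:
\begin{enumerate}
\item $R$ is $C^k$ jointly in $(p,\sigma,\nu,\mu)$;
\item $|R-R_0|\le C\mu$ on $K$;
\item every solution satisfies $|r(t)-R(p(t))|\le \me^{-\kappa t}|r(0)-R(p(0))|$ for $t\ge0$, as long as $p$ remains in $K$.
\end{enumerate}

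\item\label{hopf} Fix $\gamma$ and $\delta$, and set
\[
\alpha:=\frac{\gamma(1+\delta)}{\delta(1+\gamma)}.
\]
\begin{enumerate}
\item If $0<\mu\le\alpha\sigma$, then no value of $\xi$ gives a Hopf bifurcation on $\mathcal M_\mu(\sigma)$.
\item Let $c>\alpha$ and $\xi^c:=(1-\sqrt{\alpha/c}\,)^{-1}(1,\gamma)$. Take $K$ to be a neighbourhood of $(1,1)$, and take $\Lambda$ so that $\xi$ ranges over a neighbourhood of the segment from $(1,\gamma)$ to $\xi^c$. Then, for all sufficiently small $\sigma,\mu>0$ with $\mu\ge c\sigma$, some value of $\xi$ gives a Hopf bifurcation on $\mathcal M_\mu(\sigma)$. Along the ray $\mu=c\sigma$, this value can be chosen to converge to $\xi^c\in(1,\infty)\times(\gamma,\infty)$ as $\sigma\to0$.
\end{enumerate}

\item\label{nonexistence} Fix $\mu>0$ and $\nu$, and let $K'=[2,4]\times[\frac12,2]$. There is an $\eta>0$ such that, for all sufficiently small $\sigma>0$, no locally invariant manifold over $K'$ lies within $C^0$ distance $\eta$ of $\mathcal M(\sigma)$.
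\end{enumerate}
\end{thm}

The difficulty in Assertion \ref{existence} is that the constants must be independent of $\sigma$, although $h$ converges to a step function as $\sigma\to0$. In \cite[App.~B]{JKS}, the lines $p_a=1$, $p_b=1$ and their intersection are blown up until the vector field is smooth, and Fenichel's theorem is then applied on the resulting manifold. We replace this construction by the identity
\begin{equation}\label{eq:logistic}
\sigma\,\partial_xh=\frac{h(1-h)}{x},\qquad x>0.
\end{equation}
It shows that $z_a=h(p_a)$ satisfies
\[
z_a'=\mu\,\frac{z_a(1-z_a)}{p_a}\,(\xi_ar_a-p_a),
\]
and similarly for $z_b=h(p_b)$. Thus $z$ is a slow variable, and its equation contains no negative power of $\sigma$. We keep \textit{both} $p$ and $z$ as state variables, construct a slow manifold over $(p,z)\in K\times[0,1]^2$, and substitute $z=h(p)$ at the end. The only invariant manifold result we use is the classical compact form of Fenichel's theorem, which \cite{JKS} also uses.

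Both ingredients of this argument have a history. Plahte and Kj{\o}glum \cite{Plahte} use \eqref{eq:logistic} to replace a protein variable by its Hill function near a threshold. Kristiansen \cite{Kristiansen} appends a flat function as an additional state variable, in preparation for a blow-up. Our observation is that, for $\eps=\mu\sigma$, appending the Hill functions leaves nothing to blow up.

For Assertion \ref{hopf}, the proof in \cite{JKS} expands the slow manifold and the trace of the reduced linearisation in $(\sigma,\mu)$. We use the characteristic polynomial of the full system instead. This quartic and its Hopf threshold go back to \cite{Widder}; see also \cite{Polynikis}. With \eqref{eq:logistic}, the threshold takes the form \eqref{eq:hopf} below, from which the assertion follows without any expansion. For Assertion \ref{nonexistence} we work in the same part of phase space as \cite{JKS}, but integrate along an orbit instead of evaluating a Lie derivative.

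\subsection{Overview}

Section \ref{sec:proofs} contains the whole proof of Theorem \ref{thm:main}. Section \ref{sec:discussion} extends Assertion \ref{existence} to larger networks.

\section{Proofs}\label{sec:proofs}

We use Fenichel's theorem \cite[Thm.~9.1]{Fenichel} for an attracting critical manifold in standard form; see also \cite[Thm.~2]{Jones} for the formulation in terms of graphs.

\begin{thm}[Fenichel]\label{thm:fenichel}
Let $k\ge1$, let $U\subset\R^m$ be open, and consider
\[
r'=f(r,y),\qquad y'=\mu g(r,y),
\]
where $f$ and $g$ are $C^{k+1}$ on $\R^n\times U$. Suppose that $X_0:U\to\R^n$ is $C^{k+1}$, that $f(X_0(y),y)=0$, and that all eigenvalues of $D_rf(X_0(y),y)$ have negative real part. Then, for every compact $Y\subset U$, there are $\mu_1>0$ and a $C^k$ function $X(y,\mu)$ on a neighbourhood of $Y\times[0,\mu_1]$ such that $X(y,0)=X_0(y)$ and the graph $r=X(y,\mu)$ is locally invariant, that is,
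\[
\mu\,D_yX\,g(X,y)=f(X,y).
\]
\end{thm}

\subsection{Assertion \ref{existence}}\label{sec:existence}

Since $K$ may meet the coordinate axes, we first remove the pole of \eqref{eq:logistic} at $x=0$. For $K\subset(0,\infty)^2$ one can skip this step and use $\Psi=\zeta(1-\zeta)/x$ on $x>0$. Put $\sigma_*:=1/(k+3)$.

\begin{lemma}\label{lem:psi}
The function $h(x,\sigma)$ is $C^{k+1}$ on $\R\times(0,\sigma_*)$, and on this set
\[
\sigma\,\partial_xh=\Psi(x,h,\sigma)
\]
for a function $\Psi(x,\zeta,\sigma)$ which is $C^{k+1}$ on $\R^2\times(-\infty,\sigma_*)$.
\end{lemma}

\begin{proof}
Let $E(x,\sigma):=x^{1/\sigma-1}$ if $x,\sigma>0$, and $E:=0$ otherwise. For $0<x<\frac12$ and $0<\sigma<\sigma_*$, each partial derivative of $E$ of order at most $k+1$ is a linear combination of terms $\sigma^{-i}(\log x)^jx^{1/\sigma-q}$ with $i,j\ge0$ and $q\le k+2$. With $u:=|\log x|/\sigma$, such a term is bounded in modulus by $(2u)^{i+j}\me^{-u/(k+3)}$. It therefore tends to zero if $x\to0$ or $\sigma\to0$, since then $u\to\infty$. Hence $E$ is $C^{k+1}$ on $\{x<\frac12,\ \sigma<\sigma_*\}$.

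It follows that $h=xE/(1+xE)$ is $C^{k+1}$ on $\R\times(0,\sigma_*)$, and differentiation gives $\sigma\partial_xh=(1-h)^2E$. Choose a smooth function $\chi$ with $\chi(x)=0$ for $x\le\frac14$ and $\chi(x)=1$ for $x\ge\frac13$. By \eqref{eq:logistic}, we can take
\[
\Psi(x,\zeta,\sigma):=\frac{\chi(x)}{x}\,\zeta(1-\zeta)+(1-\chi(x))(1-\zeta)^2E(x,\sigma).\qedhere
\]
\end{proof}

Now treat $z=(z_a,z_b)$ as an independent variable, put $W:=\diag\big(\Psi(p_a,z_a,\sigma),\Psi(p_b,z_b,\sigma)\big)$, and consider
\begin{equation}\label{eq:lift}
\begin{aligned}
r'&=F(z)-\Gamma r,\\
p'&=\mu\sigma(Br-\Delta p),\\
z'&=\mu W(Br-\Delta p),\\
\sigma'&=0,\qquad \nu'=0.
\end{aligned}
\end{equation}
This system is $C^{k+1}$ for $y=(p,z,\sigma,\nu)$ in $U=\R^4\times(-\infty,\sigma_*)\times(0,\infty)^4$. Its critical manifold is the graph of $X_0=\Gamma^{-1}F(z)$, with normal eigenvalues $-1$ and $-\gamma$. We apply Theorem \ref{thm:fenichel} to the compact set
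\[
Y=K\times[0,1]^2\times[0,\sigma_0]\times\Lambda,
\]
which includes $\sigma=0$. This gives $\mu_1>0$ and a $C^k$ function $X(y,\mu)$ satisfying
\begin{equation}\label{eq:invariance}
\mu A\,(BX-\Delta p)=F(z)-\Gamma X,\qquad\text{where}\quad A:=\sigma D_pX+(D_zX)W.
\end{equation}
The functions $\partial_\mu X$ and $AB$ are continuous, so their norms on $Y\times[0,\mu_1]$ are bounded by some $C>0$.

For $\sigma\in(0,\sigma_0)$, define
\[
R(p;\sigma,\nu,\mu):=X(p,h(p),\sigma,\nu,\mu).
\]
This is a composition of $C^k$ functions, which proves (a). Moreover $R=R_0$ at $\mu=0$ and $|\partial_\mu R|\le C$, which proves (b).

From now on, $A$ is evaluated at $z=h(p)$. The chain rule and Lemma \ref{lem:psi} give $\eps D_pR=\mu A$. Along a solution of \eqref{eq:vector}, the deviation $w:=r-R(p)$ therefore satisfies
\begin{equation}\label{eq:w}
w'=F(h(p))-\Gamma r-\mu A(Br-\Delta p)=-(\Gamma+\mu AB)\,w,
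\end{equation}
by \eqref{eq:invariance}. Since this equation is linear and homogeneous in $w$, the graph $w=0$ is locally invariant. Finally, let $\kappa:=\frac12\min_\Lambda\min\{1,\gamma\}$ and $\mu_0:=\min\{\mu_1,\kappa/C\}$. For $\mu<\mu_0$, equation \eqref{eq:w} gives $(|w|^2)'\le-2\kappa|w|^2$, which proves (c). \qed

\subsection{Assertion \ref{hopf}}

By property (c), every equilibrium with $p\in K$ lies on $\mathcal M_\mu(\sigma)$. In the coordinates $(w,p)$, its linearisation is block triangular by \eqref{eq:w}. One diagonal block is the linearisation of the flow on $\mathcal M_\mu(\sigma)$. The other is $-(\Gamma+\mu AB)$, whose eigenvalues have real part at most $-\kappa$. It is therefore enough to study the imaginary eigenvalues of the full system \eqref{eq:main}.

With $z=h(p)$, the equilibria for $\mu>0$ are given by $r=R_0(p)$ and
\begin{equation}\label{eq:equilibrium}
p_a=\xi_az_b,\qquad p_b=\gamma^{-1}\xi_b(1-z_a).
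\end{equation}
These equations force $p_b>0$ and then $p_a>0$. Hence
\[
\ell:=z_a(1-z_b)\in(0,1).
\]

\begin{lemma}\label{lem:hopf}
There is a function $Q(\eps)>1$, depending only on $\eps>0$, $\gamma$ and $\delta$ and tending to $1$ as $\eps\to0$, with the following property. For any $\sigma,\mu>0$, an equilibrium of \eqref{eq:main} has an eigenvalue on the imaginary axis if and only if
\begin{equation}\label{eq:hopf}
\mu\,\ell=\alpha\,\sigma\,Q(\eps).
\end{equation}
In that case these eigenvalues form one simple pair $\pm i\omega\ne0$, whose real part has positive derivative with respect to $\ell$.
\end{lemma}

\begin{proof}
The off-diagonal entries of the Jacobian form the single cycle $r_a\to p_a\to r_b\to p_b\to r_a$. Put $P(\lambda):=(\lambda+1)(\lambda+\gamma)(\lambda+\eps)(\lambda+\eps\delta)$. By \eqref{eq:logistic} and \eqref{eq:equilibrium}, the characteristic polynomial is
\[
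P(\lambda)+\eps^2\delta\xi_a\xi_b\,\partial_xh(p_a)\,\partial_xh(p_b)=P(\lambda)+\mu^2\gamma\delta\,\ell .
\]
It does not vanish at $\lambda=0$. Write $S=1+\gamma$, $s=\eps(1+\delta)$ and $d=\eps^2\delta$, so that
\[
P(i\omega)=(\gamma-\omega^2+iS\omega)(d-\omega^2+is\omega).
\]
This is real for exactly one $\omega>0$, given by $\omega^2=(s\gamma+Sd)/(S+s)$. For this $\omega$,
\[
-P(i\omega)=Ss\left(\omega^2+\frac{(\gamma-d)^2}{(S+s)^2}\right)
=\frac{Ss\,(1+\eps)(1+\eps\delta)(\gamma+\eps)(\gamma+\eps\delta)}{(S+s)^2}
=\gamma\delta\alpha\,\eps\,Q(\eps),
\]
where
\[
Q(\eps):=\frac{(1+\eps)(1+\eps\delta)}{1+s/S}\cdot\frac{(1+\eps/\gamma)(1+\eps\delta/\gamma)}{1+s/S}.
\]
Equating $-P(i\omega)$ with $\mu^2\gamma\delta\ell$ gives \eqref{eq:hopf}. The two numerators in $Q$ exceed $1+s$ and $1+s/\gamma$ respectively, and $S>\max\{1,\gamma\}$, so $Q>1$. Clearly $Q\to1$ as $\eps\to0$.

Finally, $T:=P'(i\omega)/P(i\omega)$ is a sum of four terms $(i\omega+\beta)^{-1}$ with $\beta>0$, so $\operatorname{Re}T>0$. Thus the root $\lambda=i\omega$ is simple, and $d\lambda/d\ell=1/(\ell T)$ has positive real part.
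\end{proof}

Since $\ell<1<Q$, condition \eqref{eq:hopf} implies $\mu>\alpha\sigma$. This proves (a).

For (b), we prescribe the equilibrium and solve for $\xi$. Given $\theta\in(0,1)$, put
\[
p_a=\frac1{p_b}=\Big(\frac{\theta}{1-\theta}\Big)^{\sigma},\qquad \xi=\frac{(p_a,\gamma p_b)}{1-\theta}.
\]
Then $z=(\theta,1-\theta)$, the equations \eqref{eq:equilibrium} hold, and $\ell=\theta^2$. By Lemma \ref{lem:hopf}, a Hopf bifurcation occurs along this curve at
\[
\theta_*:=\sqrt{\alpha\sigma Q(\eps)/\mu},
\]
provided that $\theta_*<1$. If $(\sigma,\mu)\to(0,0)$ with $\mu\ge c\sigma$, then $\sqrt{\alpha\sigma}\le\theta_*\le\sqrt{\alpha/c}+o(1)$. So $\theta_*$ stays below and away from $1$, and $\sigma\log\theta_*\to0$. At the bifurcation we therefore have
\[
p=(1,1)+o(1),\qquad \xi=(1-\theta_*)^{-1}(1,\gamma)+o(1).
\]
For small $\sigma$ and $\mu$, these lie in the interior of $K$ and of the chosen range of $\xi$, so the bifurcation takes place on $\mathcal M_\mu(\sigma)$. If $\mu=c\sigma$, then $\theta_*\to\sqrt{\alpha/c}$ and $\xi\to\xi^c$. \qed

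\subsection{Assertion \ref{nonexistence}}

Suppose the assertion is false. Then, along some sequence $\sigma\to0$, there are locally invariant manifolds over $K'$ on which $r=R_0(p)+o(1)$ uniformly. Follow the solution which starts on such a manifold at $p(0)=(3,1)$. While $p$ is in the interior of $K'$, the solution stays on the manifold, so $r$ is bounded and $p'=\mathcal O(\sigma)$. Hence, uniformly for $t\in[0,1]$,
\[
p(t)=(3,1)+\mathcal O(\sigma),\qquad r(t)=R_0(p(t))+o(1).
\]
In particular $r_a'=h(p_b)-r_a=o(1)$, and so
\[
h(p_b(1))=r_a(1)+o(1)=r_a(0)+o(1)=\tfrac12+o(1).
\]
On the other hand, $h(p_a)\to1$ gives $r_b=o(1)$, and so
\[
(\sigma^{-1}\log p_b)'=\mu\delta\,(\xi_br_b/p_b-1)=-\mu\delta+o(1).
\]
Thus $p_b(1)^{1/\sigma}\to\me^{-\mu\delta}$ and $h(p_b(1))\to(1+\me^{\mu\delta})^{-1}<\frac12$, a contradiction. \qed

\section{Discussion and outlook}\label{sec:discussion}

The proof also shows how $\mathcal M_\mu(\sigma)$ degenerates as $\sigma\to0$. It is the graph of $X(p,h(p),\sigma,\nu,\mu)$, where $X$ is $C^k$ up to and including $\sigma=0$. All of its singular behaviour therefore enters through the two Hill functions.

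The authors of \cite{JKS} ask whether Assertion \ref{existence} holds for their general network of $N$ genes. It does. Once the thresholds are scaled to $1$, that network has the form \eqref{eq:vector} with a polynomial map $F:\R^N\to\R^N$, positive diagonal matrices $\Gamma$, $B$, $\Delta$, and $h(p)=(h(p_i,\sigma_i))_{i=1}^N$. Suppose that all $\sigma_i\in(0,\sigma_0)$, and put $\sigma=\min_i\sigma_i$ and $\eps=\mu\sigma$. Append $\sigma_i\in[0,\sigma_0]$ and $\rho_i\in[0,1]$ to \eqref{eq:lift} as further constant variables, and take
\[
W=\diag\big(\rho_i\Psi(p_i,z_i,\sigma_i)\big).
\]
Then $\sigma D_ph=W$ at $z=h(p)$ and $\rho_i=\sigma/\sigma_i$. The argument of Section \ref{sec:existence} now applies as it stands, with $2\kappa$ a lower bound for the diagonal entries of $\Gamma$. It gives an attracting $C^k$ slow manifold, $\mathcal O(\mu)$-close to the QSSR, with constants independent of $\sigma_1,\dots,\sigma_N$. Our proof of Assertion \ref{hopf}, by contrast, relies on the network being a single feedback loop, and we do not address the bifurcations of more general networks.

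\end{document}
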